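\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Ew}{\mathcal{E}_w}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\KO}{\mathcal{O}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\conc}{{}^\frown}
\newcommand{\res}{{\upharpoonright}}

\begin{document}

\title{Biinterpretability for the Muchnik Degrees of Effectively Closed Sets}
\author{Claude}
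\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lattice $\Ew$ of Muchnik degrees of non-empty $\Pi^0_1$ subsets of Cantor space is biinterpretable, using parameters, with arithmetic expanded by Kleene's $\KO$. Hence $\Ew$ has a finite automorphism base and at most countably many automorphisms, and Simpson's copy of the c.e.\ degrees is definable in it from parameters. We also show that a relation on $\Ew$ is definable without parameters exactly if it is invariant under automorphisms and its index set is arithmetical in $\KO$.
\end{abstract}

\maketitle

\section{Introduction}

A degree structure is defined in terms of computations, but all that it retains of them is a partial order. One may ask how much can be recovered from this order. The strongest kind of answer is \emph{biinterpretability}: the order defines a model of arithmetic, together with the map which sends each description of a degree to the degree described. Slaman and Woodin showed that, if parameters are allowed, this happens in the Turing degrees (see \cite{slaman}), and a recent preprint \cite{openai} announces that the Turing degrees are rigid. Slaman and Soskova \cite{slaman-soskova} proved biinterpretability with parameters for the $\Delta^0_2$ degrees, and Nies, Shore and Slaman \cite{nss} obtained an approximation to it for the c.e.\ degrees.

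Simpson proposed the lattice $\Ew$ of Muchnik degrees of non-empty $\Pi^0_1$ subsets of $2^\omega$ as a better behaved extension of the c.e.\ degrees. It contains a copy of them \cite{simpson-2007}, as well as many specific degrees arising from randomness and reverse mathematics \cite{simpson-2011}. It satisfies a splitting theorem (Binns \cite{binns}) and it is dense (Binns, Shore and Simpson \cite{bss}). Cole and Simpson \cite{cole-simpson} showed that its order is $\Pi^1_1$-complete on indices, and Shafer \cite{shafer} showed that its first-order theory is undecidable.

By the result of Cole and Simpson, the structure with which to compare $\Ew$ is $(\omega,+,\times,\KO)$, where $\KO$ is Kleene's $\Pi^1_1$-complete set. The biinterpretability problem for $\Ew$ asks whether the lattice can define its own indexing. Coding arithmetic into some part of the lattice is not enough for this, since the coded model has to be connected with every element. To our knowledge it was not even known whether $\Ew$ has fewer than continuum many automorphisms.

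In this paper we solve the problem with parameters. Let $\mathbf{e}_n$ be the Muchnik degree of the $n^\mathrm{th}$ $\Pi^0_1$ subset of $2^\omega$ if this set is non-empty, and the top of $\Ew$ otherwise.

\begin{thm}\label{thm-main}
From finitely many parameters one can define in $\Ew$ a copy of $(\omega,+,\times,\KO)$ and the map sending the number $n$ of this copy to $\mathbf{e}_n$. Thus $\Ew$ is biinterpretable with $(\omega,+,\times,\KO)$, using parameters.
\end{thm}

This determines which relations on $\Ew$ are definable from parameters, and it shows that there are at most countably many automorphisms (Corollaries \ref{cor-def} and \ref{cor-aut}). In the last section we remove the parameters for all relations which are invariant under automorphisms. These consequences are modelled on those in \cite{slaman-soskova}. We do not decide whether $\Ew$ is rigid.

Our starting point is Kuyper's construction \cite{kuyper} of a factor of the Medvedev lattice capturing intuitionistic logic. He takes the meet of the cones above the columns of a computably independent set. Independence allows the columns to be addressed one at a time, and a strong upwards antichain, obtained from the theorem of Posner and Robinson \cite{posner-robinson}, is then attached to them in any prescribed pattern. We use the columns of an independent set as addresses for \emph{all} $\Pi^0_2$ classes at once, and store these in a single meet. Cones are too fragile for this purpose, because a function may join every column to $\emptyset'$. We therefore replace the cone above a column by the problem of differing from that column everywhere. In Section \ref{sec-anti} we show that certain strong upwards antichains can be retrieved from the resulting meet. In Section \ref{sec-index} we show that these antichains determine the whole lattice.

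We also borrow the following tools. Bushy trees go back to Kumabe; see \cite{akls,khan-miller}. The formula in Lemma \ref{lem-arith} follows Shafer \cite{shafer}. The runs of Section \ref{sec-index} elaborate the argument of Jockusch and Soare \cite{jockusch-soare} that generic sets compute no member of a $\Pi^0_1$ class without computable members. The idea of combining an oracle construction with hyperarithmetical theory in $\Ew$ comes from \cite{bss}.

We write $K$ for $\emptyset'$, $[T]$ for the set of paths through a tree $T$, and $\langle\cdot\rangle$ for a computable coding of tuples. Strings are identified with their codes. For a Turing functional $\Phi$ and a string $\tau$, the computation $\Phi^{g\oplus\tau}(i)$ diverges if it asks for a value of $\tau$ which is not there. We assume that the domain of $\Phi^{g\oplus\tau}$ is always an initial segment of $\omega$. Background can be found in \cite{dh} for computability, in \cite{sacks} for hyperarithmetical theory and in \cite{hinman} for mass problems.

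\section{Preliminaries}

For $X\subseteq\omega^\omega$, let $C(X)$ be the set of functions which compute a member of $X$. Then $X$ is \emph{Muchnik reducible} to $Y$ if $C(X)\supseteq C(Y)$. Let $\PA$ be the set of functions which compute a $\{0,1\}$-valued diagonally non-computable function. Every member of $\PA$ computes a member of every non-empty $\Pi^0_1$ subset of $2^\omega$, and $K\in\PA$. We put $C^*(X)=C(X)\cup\PA$, and write $C^*(f)$ for $C^*(\{f\})$.

\begin{thm}{\rm (Simpson's Embedding Lemma \cite{simpson-2007})}\label{thm-emb}
If $X\subseteq\omega^\omega$ is $\Sigma^0_3$ and $P\subseteq 2^\omega$ is a non-empty $\Pi^0_1$ class, then there is a non-empty $\Pi^0_1$ class $Q\subseteq2^\omega$ with $C(Q)=C(X\cup P)$.
\end{thm}

Let $\LL$ be the lattice, under inclusion, of the $\Sigma^0_3$ subsets of $\omega^\omega$ which contain $\PA$ and are upwards closed under Turing reducibility.

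\begin{prop}\label{prop-dual}
The map $Q\mapsto C(Q)$ induces an order-reversing bijection from $\Ew$ onto $\LL$.
\end{prop}
\begin{proof}
Totality of $\Phi^f$ is a $\Pi^0_2$ property of $f$, so $C(X)$ is $\Sigma^0_3$ whenever $X$ is. Hence the map takes its values in $\LL$. It is onto by Theorem \ref{thm-emb}, applied with $P$ the class of $\{0,1\}$-valued diagonally non-computable functions.
\end{proof}

From now on we work in $\LL$. Note that $\LL$ is closed under unions of uniformly $\Sigma^0_3$ families. List the $\Pi^0_2$ subsets of $\omega^\omega$ as
\[P_e=\{x\mid\forall m\,\exists\tau\subseteq x\,(\tau\in W_{e,m})\},\]
where the $W_{e,m}$ are uniformly c.e.\ sets of strings, closed under extension. Every $\Sigma^0_3$ set is of the form $\bigcup_kP_{e(k)}$ for a computable function $e$. A property of $x$ which is $\Pi^0_1$ relative to $x\oplus K$, or even relative to $x'$, is $\Pi^0_2$, uniformly.

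Put $\U_n=C^*(P_n)$. Every element of $\LL$ is some $\U_n$. The relation $\U_m\subseteq\U_n$ is $\Pi^1_1$, so it is computable in $\KO$. For the same reason $\KO$ can translate between the numberings $\U_n$ and $\mathbf{e}_n$, and we may use either one. The \emph{index set} of a relation $R$ on $\LL$ is $\{(n_1,\dots,n_r)\mid R(\U_{n_1},\dots,\U_{n_r})\}$. If $R$ is definable from parameters, then its index set is arithmetical in $\KO$.

Fix uniformly computable non-empty trees $T_k\subseteq\omega^{<\omega}$ such that $k\in\KO$ if and only if $[T_k]=\emptyset$.

\begin{lem}\label{lem-gandy}
If $X\subseteq\omega^\omega$ is non-empty and $\Sigma^1_1$, then there are $h\in X$ and $k\notin\KO$ such that $h\oplus K$ computes no path through $T_k$.
\end{lem}
\begin{proof}
By Gandy's basis theorem (see \cite{sacks}) there is an $h\in X$ in which $\KO$ is not hyperarithmetical. If $h\oplus K$ computed a path through $T_k$ for each $k\notin\KO$, then $\KO$ would be arithmetical in $h$.
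\end{proof}

Lastly, we recall the notion of a bushy tree.

\begin{defi}{\rm (see \cite{khan-miller})}
A \emph{$k$-bushy tree above $\sigma$} is a finite tree of extensions of $\sigma$, with root $\sigma$, in which every node that is not a leaf has at least $k$ immediate successors. A set $B\subseteq\omega^{<\omega}$ is \emph{$k$-big above $\sigma$} if it contains all the leaves of such a tree. Otherwise it is \emph{$k$-small above $\sigma$}.
\end{defi}

\section{Definable antichains in $\Ew$}\label{sec-anti}

In this section we define a copy of arithmetic in $\LL$, and we define $\U_n$ from $n$ whenever $P_n$ is a suitable antichain. Here and in the next section, `definable' means first-order definable from parameters.

\begin{defi}
For an infinite set $M\subseteq\omega$ and $c\in\omega^\omega$, let $Y(M,c)$ be the set of those $x$ such that $x(i)=c(i)$ for all $i\notin M$, while for all $i\in M$ the value $x(i)$ is of the form $\langle K\res i,\,x\res i,\,m\rangle$ for some $m$.
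\end{defi}

Two members of $Y(M,c)$ can differ only on $M$. Once they have differed, they differ at every later element of $M$. So the join of two distinct members computes $K$, and the members of $Y(M,c)\setminus\PA$ form a strong upwards antichain in $\omega^\omega\setminus\PA$ in the sense of \cite{kuyper}.

Our addresses come from a function $z\colon\{0,1,2\}\times\omega\times\omega\to\omega$, which will be chosen shortly. Its \emph{columns} are the functions $z^r_n(i)=z(r,n,i)$, and we write $z_n$ for $z^0_n$. The following forcing produces functions which differ from $z_n$ everywhere.

\begin{defi}
Let $f\in\omega^\omega$ and $n\in\omega$. Consider a string $\sigma$, called the \emph{stem}, together with finitely many pairs $(B_j,k_j)$, where $k_j\geq1$ and each $B_j$ is a set of strings which is c.e.\ in $f$ or c.e.\ in $z_n$. A string $\tau\supseteq\sigma$ is \emph{good} if
\begin{enumerate}[\rm (i)]
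\item $\tau(i)\neq z_n(i)$ for all $i<|\tau|$, and
\item each $B_j$ is $k_j$-small above every $\rho$ with $\sigma\subseteq\rho\subseteq\tau$.
\end{enumerate}
These data form an \emph{$(f,n)$-condition} if $\sigma$ is good. Its \emph{width} is $d=2+\sum_jk_j$.
\end{defi}

No good string belongs to any $B_j$, since a set is big above each of its members.

\begin{lem}\label{lem-good}
Let $\tau$ be good for a condition of width $d$.
\begin{enumerate}[\rm (i)]
\item Fewer than $d$ immediate extensions of $\tau$ fail to be good.
\item Every $d$-bushy tree above $\tau$ has a good leaf.
\item If $X$ is $2d$-big above $\tau$, then there is a $d$-bushy tree above $\tau$ whose leaves are good and belong to $X$.
\end{enumerate}
\end{lem}
\begin{proof}
If $B_j$ were $k_j$-big above $k_j$ immediate extensions of $\tau$, then it would be $k_j$-big above $\tau$. One further extension is excluded by $z_n$. This proves (i). For (ii), walk up the tree through good nodes. For (iii), remove from a witnessing tree all nodes which are not good.
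\end{proof}

\begin{defi}
An $(f,n)$-condition with stem $\sigma$ and width $d$ is \emph{stuck} if there are an $m\neq n$, a functional $\Phi$ and a $g\in\{f,z_n\}$ such that
\begin{enumerate}[\rm (i)]
\item for every $i$, the set $\{\tau\mid\Phi^{g\oplus\tau}(i){\downarrow}\}$ is $d$-big above $\sigma$, and
\item there are no $i$ and good $\tau$ with $\Phi^{g\oplus\tau}(i){\downarrow}=z_m(i)$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem-z}
There is a $1$-generic $z$ with $z'\leq_TK$ such that no $(f,n)$-condition with $f$ computable is stuck.
\end{lem}
\begin{proof}
A computable oracle can be simulated by $z_n$. It therefore suffices to consider the case in which $g=z_n$ and all the $B_j$ are given by indices relative to $z_n$. We build $z$ as a union of finite partial functions, using the oracle $K$. At even stages we meet or avoid the next c.e.\ set of finite partial functions. This makes $z$ $1$-generic and ensures that $z'\leq_TK$.

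At an odd stage we treat the next choice of $n\neq m$, $\Phi$, $\sigma$ and indices for the pairs $(B_j,k_j)$. Let $d$ be the width, and pick an $i$ such that $z_m(i)$ is still undefined. Ask whether some finite extension of the column $z_n$ makes $\{\tau\mid\Phi^{z_n\oplus\tau}(i){\downarrow}\}$ $d$-big above $\sigma$. If not, then clause (i) in the definition of being stuck will fail, and we do nothing.

Otherwise, make such an extension and fix a witnessing tree. Define $z_n$ on all arguments below the length of the longest leaf. Then go through all $j$ and all nodes $\rho$ of the tree, and extend the column $z_n$ so as to make $B_j$ $k_j$-big above $\rho$, whenever this is possible. We now know which leaves will be good. If there is a good leaf $\tau$, choose one and put $z_m(i)=\Phi^{z_n\oplus\tau}(i)$. If the data turn out to be a condition, then a good leaf exists by Lemma \ref{lem-good}, and so clause (ii) fails.
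\end{proof}

Fix such a $z$. As is well known for $1$-generics, $z\notin\PA$ and no column of $z$ is computable from the remaining columns (see \cite{dh}). Put
\[\HH=C^*(\{f\mid\text{for some $n$, some $(f,n)$-condition is stuck}\}).\]

\begin{lem}\label{lem-H}
We have $\HH\in\LL$, and $\HH$ has no computable member.
\end{lem}
\begin{proof}
Conditions are coded by numbers. Since $z'\leq_TK$, the jump $f'$ uniformly decides whether a string is good, whether one of the sets in clause (i) is $d$-big, and whether $\Phi^{g\oplus\tau}(i){\downarrow}=z_m(i)$. So, for fixed witnesses, being a stuck condition is $\Pi^0_1$ relative to $f'$. Hence $\HH$ is $\Sigma^0_3$. The second claim follows from Lemma \ref{lem-z}.
\end{proof}

\begin{lem}\label{lem-arith}
The set $\{C^*(z_n)\mid n\in\omega\}$ is definable in $\LL$, and so are the operations on it which correspond to addition and multiplication of the subscripts.
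\end{lem}
\begin{proof}
Finite joins of columns are uniformly $\Pi^0_2$ singletons, so all the sets below belong to $\LL$. For $r\leq2$ let $\mathcal{P}_r=C^*(\{z^r_n\mid n\in\omega\})$. Consider those $\X\in\LL$ for which $\X\cup\Y=\mathcal{P}_r$ for some $\Y\neq\mathcal{P}_r$ in $\LL$. Such a $\Y$ omits some $z^r_n$, so $\X\supseteq C^*(z^r_n)$. By independence the sets $C^*(z^r_n)$ are themselves of this kind, and they are pairwise incomparable. So they are exactly the minimal such $\X$.

For a computable $R\subseteq\omega^3$, independence also gives that $(i,j,k)\in R$ if and only if
\[C^*(z^0_i)\cap C^*(z^1_j)\cap C^*(z^2_k)\subseteq C^*(\{z^0_a\oplus z^1_b\oplus z^2_c\mid(a,b,c)\in R\}).\]
Taking for $R$ the diagonal, we can identify the three families with each other. Now take for $R$ the graphs of $+$ and $\times$.
\end{proof}

Inside formulas we write $n$ for $C^*(z_n)$. The address of $\U_n$ is
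\[\A_n=C^*(\{q\mid\forall i\,(q(i)\neq z_n(i))\}).\]
These sets are uniformly $\Sigma^0_3$, and $z_n\in\A_n$. The next lemma shows that a function outside $\HH$ can be joined into one address, without reaching another address or a new member of an antichain.

\begin{lem}\label{lem-force}
Let $f\notin\HH$, let $n\in\omega$ and let $Y=Y(M,c)$. Then there is a $q\in\A_n$ such that
\begin{enumerate}[\rm (i)]
\item neither $f\oplus q$ nor $z_n\oplus q$ belongs to $\bigcup_{m\neq n}\A_m$, and
\item every member of $Y$ computable from $f\oplus q$ is computable from $f$.
\end{enumerate}
\end{lem}
\begin{proof}
We build a sequence of $(f,n)$-conditions, starting from the empty stem and no pairs. In a step we may \emph{move to} a good string, which becomes the stem. We may also \emph{add} a pair $(B,k)$ such that $B$ is $k$-small above the stem. Strings which are good for the new condition were good for the old one. By Lemma \ref{lem-good}(i) we can let the stems grow, and $q$ will be their union. For each of the conditions, all initial segments of $q$ which extend its stem are good. In particular $q\in\A_n$.

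We meet countably many requirements of three kinds. In each case $\sigma$ and $d$ are the current stem and width, $\Phi$ is a functional, and $g\in\{f,z_n\}$. Note that $g\notin\PA$.

\medskip
\emph{$\Phi^{g\oplus q}$ is not a $\{0,1\}$-valued diagonally non-computable function.}
Let $X_{i,b}=\{\tau\mid\Phi^{g\oplus\tau}(i){\downarrow}=b\}$. If, for some $i$, both $X_{i,0}$ and $X_{i,1}$ are $d$-small above $\sigma$, add $(X_{i,0},d)$ and $(X_{i,1},d)$. Otherwise $g$ computes a $\{0,1\}$-valued function $b$ such that $X_{i,b(i)}$ is $d$-big above $\sigma$ for all $i$. Since $g\notin\PA$, there is an $i$ for which $b(i)$ is the value of the $i^\mathrm{th}$ partial computable function at $i$. Move to a good member of $X_{i,b(i)}$, which exists by Lemma \ref{lem-good}(ii).

\medskip
\emph{For a given $m\neq n$, the function $\Phi^{g\oplus q}$ is partial or agrees with $z_m$ somewhere.}
If $X_i=\{\tau\mid\Phi^{g\oplus\tau}(i){\downarrow}\}$ is $d$-small above $\sigma$ for some $i$, add $(X_i,d)$. Otherwise, since $f\notin\HH$ and the condition is therefore not stuck, we can move to a good $\tau$ with $\Phi^{g\oplus\tau}(i)=z_m(i)$ for some $i$.

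\medskip
\emph{If $\Phi^{f\oplus q}\in Y$, then $\Phi^{f\oplus q}\leq_Tf$.}
If there is a good $\tau$ such that some finite initial segment of $\Phi^{f\oplus\tau}$ has no extension in $Y$, move to $\tau$. If there are a good $\tau$ and an $i$ such that $X_i=\{\rho\mid\Phi^{f\oplus\rho}(i){\downarrow}\}$ is $2d$-small above $\tau$, move to $\tau$ and add $(X_i,2d)$. Suppose that neither case applies. We show that the requirement is already met. By Lemma \ref{lem-good}(iii):
\begin{equation}\label{eq-trees}
\begin{gathered}
\text{for every good $\tau$ and every $i$, there is a $d$-bushy tree}\\
\text{above $\tau$ whose leaves are good and belong to $X_i$.}
\end{gathered}
\end{equation}
For $\rho\in X_i$, call $\Phi^{f\oplus\rho}(i)$ the \emph{value} of $\rho$ at $i$.

Assume that two good strings $\tau,\tau'$ have different values at some $i_0$. Given $\ell$, use $f$ to search for an $i\geq\ell$ and for $d$-bushy trees above $\tau$ and above $\tau'$ with these properties: all leaves are in $X_i$; no leaf of the first tree has the same value at $i$ as a leaf of the second; and all these values have the same first component. The search succeeds, because we can take $i\in M$ larger than $i_0$ and $\ell$, and use \eqref{eq-trees}. Whichever trees are found, each of them has a good leaf. The outputs of these two leaves up to $i$ extend to members of $Y$ which differ at $i$. Hence $i\in M$, and the common first component is $K\res i$. So $f$ computes $K$, a contradiction.

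Thus, for each $i$, all good strings in $X_i$ have the same value $x(i)$. To compute $x(i)$ from $f$, search for a $d$-bushy tree above $\sigma$ whose leaves are in $X_i$ and all have the same value. There is one by \eqref{eq-trees}, and the value is right by Lemma \ref{lem-good}(ii). If $\Phi^{f\oplus q}$ is total, then it equals $x$.

\medskip
The first two kinds of requirement give (i), and the third gives (ii).
\end{proof}

Call $n$ an \emph{antichain index} if $P_n$ is disjoint from $\HH$ and contained in some $Y(M,c)$.

\begin{thm}\label{thm-name}
There is a formula $\mu$ with parameters such that, for every antichain index $n$, we have $\mu(n,\V)$ if and only if $\V=\U_n$.
\end{thm}
\begin{proof}
Besides $\HH$ and the parameters of Lemma \ref{lem-arith}, we use the following elements of $\LL$:
\[\A=\bigcup_m\A_m,\qquad\B=\bigcup_{m\neq m'}(\A_m\cap\A_{m'}),\qquad\W=\bigcup_m(\U_m\cap\A_m).\]
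Let $\theta(n,\X)$ say that there are $\Y,\Y'\in\LL$ with
\[\Y\cup\Y'=\A,\qquad\Y\cap\Y'\subseteq\B,\qquad C^*(z_n)\subseteq\Y,\qquad\X\cap\Y\subseteq\W.\]
Then $\theta(n,\U_n)$ holds, as witnessed by $\Y=\A_n$ and $\Y'=\bigcup_{m\neq n}\A_m$.

Now let $n$ be an antichain index, with $P_n\subseteq Y(M,c)$. We show that $\theta(n,\X)$ implies $\X\subseteq\U_n\cup\HH$. Let $\Y,\Y'$ be witnesses, let $f\in\X\setminus\HH$, and take $q$ from Lemma \ref{lem-force}. If $q$ were in $\Y'$, then $z_n\oplus q$ would be in $\Y\cap\Y'\subseteq\B\subseteq\bigcup_{m\neq n}\A_m$, which is not the case. So $q\in\Y$, and $f\oplus q\in\X\cap\Y\subseteq\W$. Since $f\oplus q$ lies in no $\A_m$ with $m\neq n$, it lies in $\U_n\setminus\PA$. Thus it computes a member of $P_n$. By Lemma \ref{lem-force}(ii) so does $f$, that is, $f\in\U_n$.

Let $\mu(n,\V)$ say that $\V$ is the least element such that $\X\subseteq\V\cup\HH$ for all $\X$ satisfying $\theta(n,\X)$. We have just seen that $\U_n$ has this last property. If $\V$ has it too, then $P_n\subseteq\V\cup\HH$. As $P_n$ is disjoint from $\HH$, it follows that $\U_n\subseteq\V$.
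\end{proof}

\section{From antichains to an indexing of $\Ew$}\label{sec-index}

We now prove Theorem \ref{thm-main}. The plan is to recognise an element $\V$ from the antichains contained in a slightly larger element. These antichains will escape from every element of $\LL$ which does not contain $\V$. We begin with the basic step in such an escape.

\begin{defi}
Let $e\in\omega$, let $\rho$ be a string and let $\beta$ be a finite or infinite binary sequence. The \emph{$e$-run from $\rho$ along $\beta$} is the sequence in which $\rho_0=\rho$, and $\rho_{m+1}$ is the first extension of $\rho_m\conc\beta(m)$ to be enumerated into $W_{e,m}$. If there is no such extension, then the run \emph{ends in} $\rho_m\conc\beta(m)$.
\end{defi}

\begin{lem}\label{lem-run}
If an $e$-run ends in $\rho'$, then no member of $P_e$ extends $\rho'$. If the $e$-run along $\beta\in2^\omega$ does not end, then its union $x$ belongs to $P_e$ and $x\equiv_T\beta$. In particular, if $P_e\subseteq\T\in\LL$ and $\beta\in 2^\omega\setminus\T$, then every $e$-run along $\beta$ ends.
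\end{lem}
\begin{proof}
The claims about $P_e$ follow from its definition. In a run which does not end all searches succeed, so $\beta$ computes $x$. Conversely, from $\rho_m$ and $x$ we find $\beta(m)=x(|\rho_m|)$, and then $\rho_{m+1}$. The last claim follows because $\T$ is upwards closed.
\end{proof}

Write $\HH=\bigcup_kP_{u(k)}$ with $u$ computable. By Lemmas \ref{lem-H} and \ref{lem-run}, the $u(k)$-run from $\rho$ along the zero sequence always ends. Let $\rho^{[k]}$ be the string in which it ends. This string can be found using $K$.

Next we fix a schedule. Let $\sigma_0,\sigma_1,\dots$ be a computable list of $\omega^{<\omega}$ without repetitions, in which every string comes after its proper initial segments. The \emph{target} of $w\in\omega^\omega$ at stage $s$ is $\sigma_r$, where $r\geq s$ is least such that $\sigma_r\subseteq w$. The targets $t_s$ of $w$ obey the following rule:
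\begin{equation}\label{eq-rule}
\begin{gathered}
t_0=\emptyset;\qquad t_{s+1}=t_s\text{ if }t_s\neq\sigma_s;\\
t_{s+1}\text{ is an immediate extension of }t_s\text{ if }t_s=\sigma_s.
\end{gathered}
\end{equation}
Conversely, in an infinite sequence obeying \eqref{eq-rule} each $t_s$ is some $\sigma_r$ with $r\geq s$, and it is properly extended after stage $r$. So the sequence consists of the targets of a unique $w$.

\begin{defi}\label{def-Z}
Let $S\subseteq2^{<\omega}$ and $T\subseteq\omega^{<\omega}$ be computable trees. We read a function $x$ in stages. Stage $s$ starts at a position $i_s$, where $i_0=0$. It demands that $x(i_s)$ has the form $\langle a,b,\langle t_s,e\rangle\rangle$, where $t_s\in T$ and $t_0,\dots,t_s$ obey \eqref{eq-rule}.
\begin{enumerate}[\rm (i)]
\item If $t_s\neq\sigma_s$, the next $e$ values of $x$ are skipped, so $i_{s+1}=i_s+e+1$.
\item If $t_s=\sigma_s$, then $x$ must follow an $e$-run from $x\res(i_s+1)$, along a sequence whose finite initial segments are in $S$. If this run ends in $\rho$, then $x$ must extend $\rho^{[|\sigma_s|]}$, and $i_{s+1}$ is the length of the latter string. If the run does not end, there are no further stages.
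\end{enumerate}
Let $Z(S,T)$ be the set of those $x$ which violate none of these demands.
\end{defi}

\begin{lem}\label{lem-Z}
The set $Z(S,T)$ is $\Pi^0_2$. If $x\in Z(S,T)$, then $x$ computes a path through $S$ or $x\oplus K$ computes a path through $T$.
\end{lem}
\begin{proof}
The reading can be carried out using $x\oplus K$, and a violation shows up after finitely many steps. So the set is $\Pi^0_1$ relative to $K$. If some run does not end, then $x$ computes a path through $S$ by Lemma \ref{lem-run}. Otherwise all the $t_s$ are defined, and their union is a path through $T$.
\end{proof}

\begin{lem}\label{lem-escape}
Let $S\subseteq2^{<\omega}$ be a computable tree and let $\T\in\LL$ be such that $[S]\not\subseteq\T$. Then there is a computable function $j$ such that, for all $k$:
\begin{enumerate}[\rm (i)]
\item $j(k)$ is an antichain index,
\item $P_{j(k)}\subseteq Z(S,T_k)\setminus\T$, and
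\item $P_{j(k)}=\emptyset$ if and only if $k\in\KO$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\T=\bigcup_\ell P_{e(\ell)}$ with $e$ computable. Using $K$, we define positions $0=i_0<i_1<\dots$, a function $c$ on the remaining positions, and a function $x_w$ for every $w\in\omega^\omega$. The string $x_w\res i_s$ will be computable, uniformly in $K$, from the targets of $w$ at the stages before $s$.

Consider stage $s$, and let $\ell=|\sigma_s|$. All $w\supseteq\sigma_s$ have the same targets up to stage $s$, so they share one string $\xi=x_w\res i_s$. Put
\[\rho=\xi\conc\langle K\res i_s,\,\xi,\,\langle\sigma_s,e(\ell)\rangle\rangle.\]
Search for a $\beta\in S$ such that the $e(\ell)$-run from $\rho$ along $\beta$ ends, say in $\eta$. Such a $\beta$ exists by Lemma \ref{lem-run}, because $S$ has a path outside $\T$. Let $i_{s+1}$ be the length of $\eta^{[\ell]}$, and let $c$ agree with $\eta^{[\ell]}$ strictly between $i_s$ and $i_{s+1}$. For $w\supseteq\sigma_s$, put $x_w\res i_{s+1}=\eta^{[\ell]}$. Every other $w$ has a target $t\neq\sigma_s$ at stage $s$. For these we put
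\[x_w(i_s)=\langle K\res i_s,\,x_w\res i_s,\,\langle t,i_{s+1}-i_s-1\rangle\rangle,\]
and we let $x_w$ agree with $c$ strictly between $i_s$ and $i_{s+1}$. This ends the construction.

Let $M=\{i_s\mid s\in\omega\}$ and extend $c$ to $M$ arbitrarily. Then every $x_w$ belongs to $Y(M,c)$. At the stage $s$ with $\sigma_s=w\res\ell$ we made sure that $x_w\notin P_{e(\ell)}\cup P_{u(\ell)}$. Hence $x_w\notin\T\cup\HH$. Comparing the construction with Definition \ref{def-Z}, we see that $x_w\in Z(S,T_k)$ whenever $w\in[T_k]$.

Finally, $x$ belongs to $\{x_w\mid w\in[T_k]\}$ if and only if, for every $s$, the targets written in $x(i_0),\dots,x(i_s)$ obey \eqref{eq-rule}, lie in $T_k$ and give rise to the string $x\res i_{s+1}$. This is $\Pi^0_1$ relative to $K$, uniformly in $k$. Let $j(k)$ be a $\Pi^0_2$ index for this set.
\end{proof}

\begin{cor}\label{cor-O}
The set $\KO$ is definable in the copy of arithmetic from Lemma \ref{lem-arith}.
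\end{cor}
\begin{proof}
Apply Lemma \ref{lem-escape} with $\T=\HH$ and with $S$ the tree of strings of zeros. As $P_{j(k)}$ is disjoint from $\PA$, we have $k\in\KO$ if and only if $\U_{j(k)}=\PA$. By Theorem \ref{thm-name} this is equivalent to $\mu(j(k),\PA)$, and $j$ is definable in arithmetic.
\end{proof}

The next theorem is the sense in which the antichains determine the lattice.

\begin{thm}\label{thm-sep}
Let $\U,\V\in\LL$ with $\U\not\subseteq\V$. Then there is a $\T_0\in\LL$ such that $\U\not\subseteq\T_0$, and such that for every $\T\in\LL$ with $\V\not\subseteq\T$ there is an antichain index $n$ with $\U_n\subseteq\T_0$ and $\U_n\not\subseteq\T$.
\end{thm}
\begin{proof}
By Proposition \ref{prop-dual} we have $\V=C([S])$ for a computable binary tree $S$. Apply Lemma \ref{lem-gandy} to $\U\setminus\V$ to obtain $h$ and $k$, and put $\T_0=C^*(Z(S,T_k))$. The function $h$ is not in $\PA$ and computes no path through $S$, and $h\oplus K$ computes no path through $T_k$. So $h\notin\T_0$ by Lemma \ref{lem-Z}.

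If $\V\not\subseteq\T$, then $[S]\not\subseteq\T$. Let $j$ be given by Lemma \ref{lem-escape} and take $n=j(k)$. Since $k\notin\KO$, the set $P_n$ is non-empty. It is contained in $Z(S,T_k)$ and disjoint from $\T$.
\end{proof}

We are ready to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Lemma \ref{lem-arith} and Corollary \ref{cor-O} provide a definable copy of $(\omega,+,\times,\KO)$. So every relation on numbers which is arithmetical in $\KO$ is definable on this copy. Let $I$ be the set of those $n$ for which $\U_n$ is the unique $\V$ satisfying $\mu(n,\V)$. This set is arithmetical in $\KO$, and by Theorem \ref{thm-name} it contains all antichain indices. The map $n\mapsto\U_n$ is definable on $I$.

For $m\in\omega$ and $\X\in\LL$, let $\lambda(m,\X)$ be the statement
\[\forall\T\in\LL\,\Big(\forall k\in I\,(\U_k\subseteq\U_m\to\U_k\subseteq\T)\to\X\subseteq\T\Big).\]
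Here `$k\in I$' and `$\U_k\subseteq\U_m$' can be expressed in the copy of arithmetic, and `$\U_k\subseteq\T$' can be expressed using $\mu$. So $\lambda$ is definable. Consequently the set
\[E=\{(m,n)\mid\lambda(m,\U_n)\}\]
is arithmetical in $\KO$, and hence definable on the copy.

If $\U\not\subseteq\V$, take $\T_0=\U_m$ from Theorem \ref{thm-sep}. Then $\lambda(m,\V)$ holds. On the other hand $\lambda(m,\U)$ fails, as is shown by $\T=\T_0$. So $\lambda$ distinguishes any two elements of $\LL$, and
\[\X=\U_n\iff\forall m\,\big(\lambda(m,\X)\leftrightarrow(m,n)\in E\big).\]
This defines the map $n\mapsto\U_n$, and therefore also the map $n\mapsto\mathbf{e}_n$.

For biinterpretability it remains to note that the indexing interprets $\LL$ in $(\omega,+,\times,\KO)$, and that the relation $\U_e=C^*(z_n)$ between $e$ and $n$ is computable in $\KO$.
\end{proof}

\begin{cor}\label{cor-def}
A relation on $\Ew$ is definable from parameters if and only if its index set is arithmetical in $\KO$. In particular, Simpson's copy of the c.e.\ Turing degrees is definable from parameters.
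\end{cor}
\begin{proof}
The first claim is immediate from Theorem \ref{thm-main}. Simpson's copy corresponds to the elements $C^*(A)$ with $A$ c.e. Since c.e.\ sets are uniformly $\Pi^0_2$ singletons, its index set is c.e.\ in $\KO$.
\end{proof}

\begin{cor}\label{cor-aut}
The lattice $\Ew$ has a finite automorphism base. It has at most countably many automorphisms, and the index set of the graph of each of them is arithmetical in $\KO$.
\end{cor}
\begin{proof}
An automorphism $\pi$ sends $\U_n$ to the element which is defined from the number $n$ by the same formulas, with the parameters replaced by their images under $\pi$. So $\pi$ is determined by these images, and it is definable from them together with the original parameters.
\end{proof}

\section{Removing the parameters}

The parameters cannot be removed from the definition of a relation which is moved by some automorphism. We finish by showing that this is the only obstruction.

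Let $\bar p$ be the tuple of parameters from Theorem \ref{thm-main}. Call a tuple $\bar p'$ \emph{correct} if the same formulas, with $\bar p'$ in place of $\bar p$, define a copy of $(\omega,+,\times)$ and a map $n\mapsto\U'_n$ from this copy onto $\LL$, such that
\[\U'_m\subseteq\U'_n\iff\U_m\subseteq\U_n.\]
In that case $\U_n\mapsto\U'_n$ is an automorphism. Every automorphism $\pi$ arises in this way, from the correct tuple $\pi(\bar p)$.

\begin{lem}\label{lem-correct}
The set of correct tuples is definable without parameters. There is one formula which, for every correct tuple, defines $\KO$ in the corresponding copy of arithmetic.
\end{lem}
\begin{proof}
The formulas are fixed, so there is an $r$ such that for every $\bar p'$ the relations which they define have index sets computable in $\KO^{(r)}$. Suppose that they define a model $N$ of Robinson arithmetic; this is a first-order property of $\bar p'$. For $X\subseteq\omega$, let $X^N$ be the set of those elements of $N$ which are values of numerals for members of $X$. If $X\leq_T\KO$, then the index set of $X^N$ is computable in $\KO^{(r+1)}$.

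By Theorem \ref{thm-main} there is a single formula $\delta$ which, as its parameters vary, defines all subsets of $\LL$ whose index sets are computable in $\KO^{(r+1)}$: use $\bar p$, together with one number coding a reduction. By quantifying over the parameters of $\delta$, we can therefore quantify over a family $\mathscr{F}$ of sets which includes $X^N$ for all $X\leq_T\KO$. In particular $\omega^N\in\mathscr{F}$. So $N$ is standard if and only if it is contained in every member of $\mathscr{F}$ which contains its zero and is closed under its successor.

Assume that $N$ is standard. Let $X_0$ be the set of all $\langle k,\sigma\rangle$ such that no path through $T_k$ extends $\sigma$. This is the least set $X$ which contains $\langle k,\sigma\rangle$ whenever $\sigma\notin T_k$ or $\langle k,\sigma\conc i\rangle\in X$ for all $i$. As $X_0$ is $\Pi^1_1$, we have $X_0^N\in\mathscr{F}$. Hence $X_0^N$ is the intersection of the members of $\mathscr{F}$ which have this closure property in $N$. Since $k\in\KO$ if and only if $\langle k,\emptyset\rangle\in X_0$, this defines $\KO$ in $N$. The relation $\U_m\subseteq\U_n$ can now be expressed in $N$, and with it the rest of the definition of correctness.
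\end{proof}

\begin{thm}
A relation on $\Ew$ is definable without parameters if and only if it is invariant under automorphisms and its index set is arithmetical in $\KO$.
\end{thm}
\begin{proof}
The two conditions are clearly necessary. Suppose that $R$ satisfies them. By invariance, $R(\X_1,\dots,\X_r)$ holds if and only if there are a correct tuple $\bar p'$ and numbers $(n_1,\dots,n_r)$ in the index set of $R$ such that $\X_i=\U'_{n_i}$ for all $i$. By Lemma \ref{lem-correct}, this can be expressed without parameters.
\end{proof}

\begin{cor}
The lattice $\Ew$ is a prime model of its theory. It is rigid if and only if each of its elements is definable without parameters.
\end{cor}
\begin{proof}
The orbit of $(\U_{n_1},\dots,\U_{n_r})$ consists of the tuples $(\U'_{n_1},\dots,\U'_{n_r})$ with $\bar p'$ correct. So every orbit is definable without parameters. This gives the second claim. It also shows that the countable structure $\Ew$ is atomic, and hence prime.
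\end{proof}

\end{document}
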